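\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Generic Failure of the Weak Gibbs and Regularity Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the weak Gibbs and regularity conjectures fail for typical quantum spin systems. In every dimension $d\geq2$, the transverse-field Ising model, the XY model, and Lebesgue-almost every nearest-neighbor interaction have no weak Gibbs state at low temperature. In every dimension $d\geq1$, a Baire-generic interaction in the standard Banach spaces has no regular KMS state at low temperature. If the decay of the interaction is measured by the diameter, this holds at every temperature.
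\end{abstract}

\section{Introduction}

In a classical lattice system, the restriction of an infinite-volume Gibbs measure $\omega$ to a finite region $Z$ agrees with the Gibbs distribution of that region up to a boundary correction. Schematically,
\[
  \omega_Z=\e^{O(|\partial Z|)}\gamma_Z,
  \qquad \gamma_Z=\frac{\exp(-\beta H_Z)}{\tr_Z\exp(-\beta H_Z)}.
\]
The classical theory of relative entropy and large deviations rests on this comparison, see for example \cite{Georgii}. Quantum KMS states were conjectured to obey it as well, to leading order in the volume, and two counterexamples have recently been found. They leave open whether the conjectures hold for the usual models, or at least for most interactions. In this note, we show that they do not.

We first recall the definitions from \cite{JPT24}. A translation-invariant state $\omega$ is weak Gibbs at inverse temperature $\beta>0$ if its local density matrices satisfy
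\begin{equation}\label{eq:wg}
  \e^{-c_Z}\gamma_Z\leq\omega_Z\leq\e^{c_Z}\gamma_Z
\end{equation}
with $c_Z/|Z|\to0$ along the cubes $\Lambda_L=\{-L,\ldots,L\}^d$. It is regular if
\begin{equation}\label{eq:reg}
  \lim_{L\to\infty}\frac{D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})}{|\Lambda_L|}
  =-s(\nu)+\beta e(\nu)+p(\beta)
\end{equation}
for every translation-invariant state $\nu$. Here $D$ is the relative entropy, and $s$, $e$, and $p$ are the entropy density, the energy density, and the pressure. Weak Gibbs states are regular. The weak Gibbs conjecture \cite{JPTad} and the regularity conjecture \cite[Conjecture-(R)]{JPS26} assert that every translation-invariant KMS state has the respective property.

Both properties hold for finite-range chains and, for interactions that decay exponentially in the number of sites, at high temperature \cite{JPT24}. Weak Gibbsianity is also known for free lattice fermions \cite{JPSfermions}. The upper bound in \eqref{eq:reg} goes back to Hiai and Petz \cite{HiaiPetz}. In the other direction, Pettinari \cite{Pettinari} found a nearest-neighbor qubit interaction on $\Z^2$ that violates the weak Gibbs conjecture. Wesle \cite{Wesle} disproved both conjectures with a spin-one model that conserves an exponentially weighted particle number. Each of these works treats a specially chosen interaction, and both use the branching mechanism of Bouch \cite{Bouch}.

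We prove three results. First, the weak Gibbs conjecture fails for the transverse-field Ising and XY models in all dimensions $d\geq2$. For every nonclassical XYZ Hamiltonian $H$ in a uniform field, it fails for $H$ or for $-H$. Second, it fails for almost every nearest-neighbor interaction in these dimensions, whatever the spin. Third, in all dimensions $d\geq1$, the regularity conjecture fails on a dense $G_\delta$ subset of the exponential and the diameter spaces of interactions used in \cite{JPT24,JPS26}. In the diameter spaces, the tracial state generically has zero lower relative entropy density with respect to every translation-invariant KMS state, although it is not an equilibrium state. The third result uses many-body terms. We do not decide whether typical nearest-neighbor models are regular.

The proofs rest on the following ideas. Comparing \eqref{eq:wg} for two consecutive cubes shows that weak Gibbsianity forces
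\begin{equation}\label{eq:intro-bound}
  \bigl\lVert\e^{tH_{\Lambda_L}}\e^{-tH_{\Lambda_{L+1}}}\bigr\rVert\leq\e^{o(|\Lambda_L|)}
\end{equation}
at $t=\beta/2$. This condition no longer involves the state. We test it against an operator supported on an induced tree of positive density, for which one Taylor coefficient in $t$ can be computed exactly. Counting the ways to grow a multiscale tree is Bouch's idea \cite{Bouch}, and related bounds on operator growth appear in \cite{AD,Cao}. The computation violates \eqref{eq:intro-bound} for at least one sign of $t$. This suffices when $H$ and $-H$ are unitarily equivalent.

For a general interaction there is no such symmetry, and we pass to complex interactions. Suppose that \eqref{eq:intro-bound} holds for all $t>0$ on a set of interactions of positive measure. We show that it then survives the addition of arbitrary anti-Hermitian terms, by an argument in the spirit of the growth theory of Paley--Wiener functions \cite{Wiegerinck}. The interactions with this stronger property form a convex cone, and averaging over on-site unitaries inside the cone produces both signs.

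For regularity, we perturb a given interaction by one very weak many-body term. Category arguments with long-range terms are familiar from \cite{Israel}. The difficulty here is that the smallest eigenvalues of $\omega_Z$ must be bounded from below, with no perturbation theory available for $\omega$. We apply stationarity to two distant copies of a spectral projection of $\omega_Z$. Only the perturbation couples the two copies, and this forces the projection to have a substantial probability.

Section~\ref{sec:results} contains the precise statements. In Section~\ref{sec:main} we derive them from three lemmas: a branching estimate, an extension to complex interactions, and an entropy bound for perturbed interactions. These are proved in Sections~\ref{sec:tree}, \ref{sec:cone}, and~\ref{sec:perturbation}.

\section{Models and main results}\label{sec:results}

Each site of $\Z^d$ carries the Hilbert space $\C^q$, $q\geq2$, with basis $|0\rangle,\ldots,|q-1\rangle$. We write $\mA_Z$ for the algebra of a finite set $Z$, $\mA$ for the quasi-local algebra, and $\tau$ for its tracial state. Diameters are taken in the $\ell^\infty$-metric. An interaction is a translation-invariant family $\Phi$ of self-adjoint operators $\Phi(X)\in\mA_X$. We set
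\[
  H_Z=H_Z(\Phi)=\sum_{X\subseteq Z}\Phi(X),\qquad
  E_\Phi=\sum_{X\ni0}\frac{\Phi(X)}{|X|},\qquad e(\nu)=\nu(E_\Phi).
\]

The first result concerns the spin-$\frac12$ Hamiltonians
\begin{equation}\label{eq:xyz}
  H_Z=\sum_{\langle x,y\rangle\subseteq Z}\ \sum_{\mu=1}^3J_\mu\sigma^\mu_x\sigma^\mu_y
      +\sum_{x\in Z}\sum_{\mu=1}^3h_\mu\sigma^\mu_x,
\end{equation}
where $\langle x,y\rangle$ runs over nearest-neighbor bonds. We call the model classical if all $J_\mu$ vanish, or if there is only one index $\mu$ with $(J_\mu,h_\mu)\neq(0,0)$. In these cases all terms are diagonal in one product basis.

\begin{theorem}\label{thm:models}
Let $d\geq2$ and suppose that \eqref{eq:xyz} is not classical. There is a $\beta_0$ such that the following hold for all $\beta>\beta_0$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $J_3=h_1=h_2=0$, no state is weak Gibbs. This covers the transverse-field Ising model and the XY model in any transverse field.
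\item In general, at least one of $H$ and $-H$ has no weak Gibbs state.
\item For the Heisenberg model of either sign, $J_1=J_2=J_3$ and $h=0$, no state satisfies \eqref{eq:wg} with $c_Z/|Z|\to0$ along all sequences of cubes with at most two sites added.
\end{enumerate}
\end{theorem}

In particular, neither the Heisenberg ferromagnet nor the antiferromagnet is weak Gibbs along van Hove sequences. For the Ising model, the proof gives $\beta_0=C_d|J_1h_3|^{-1/2}$. In a strong field, the failure thus sets in at arbitrarily small values of $\beta|J_1|$.

Next, let $\mV$ be the finite-dimensional real vector space of nearest-neighbor interactions. An element consists of an on-site term $a$ and a bond term $b_j$ for each direction $e_j$. We normalize these by requiring that $\tr\,a$ and both partial traces of each $b_j$ vanish.

\begin{theorem}\label{thm:ae}
Let $d\geq2$ and $q\geq2$. For Lebesgue-almost every $\Phi\in\mV$, there is a $\beta_0$ such that no state is weak Gibbs for $\Phi$ at any $\beta>\beta_0$. The same holds for \eqref{eq:xyz} and almost every $(J,h)\in\R^6$.
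\end{theorem}

Finally, let $r\geq0$ and let $F\geq1$ be a nondecreasing function with $\log F(\ell)=o(\ell^d)$. Let $\mathcal B_{r,F}$ be the Banach space of interactions with norm
\[
  \norm{\Phi}_{r,F}=\sum_{X\ni0}\e^{r|X|}F(\operatorname{diam}X)\,\norm{\Phi(X)}.
\]
If $r=0$, we assume that $F(\ell)\geq(1+\ell)^\alpha$ for some $\alpha>d$. The choice $r>0$, $F=1$ gives the spaces of \cite{JPT24}. The choice $r=0$ covers power-law decay in the diameter, as in \cite{JPS26}, and for $d\geq2$ also exponential decay in the diameter.

Every $\Phi\in\mathcal B_{r,F}$ generates a dynamics, see \cite[Theorem~6.2.4]{BR} and \cite{NOS}. Its generator acts on local observables as $\delta_\Phi(A)=\i\sum_X[\Phi(X),A]$. We call a state $\omega$ stationary for $\Phi$ if it is translation invariant and $\omega(\delta_\Phi(A))=0$ for all local $A$. Translation-invariant KMS states are stationary.

\begin{theorem}\label{thm:generic}
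Let $d\geq1$ and $q\geq2$. There is a dense $G_\delta$ set $\mathcal G\subseteq\mathcal B_{r,F}$ such that the following hold for all $\Phi\in\mathcal G$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $r=0$, then for every $\beta>0$, every translation-invariant $\beta$-KMS state $\omega$ satisfies
\[
  \liminf_{L\to\infty}\frac{D(\tau_{\Lambda_L}\Vert\omega_{\Lambda_L})}{|\Lambda_L|}
  =0<-s(\tau)+\beta e(\tau)+p(\beta).
\]
Hence $\omega$ is neither regular nor weak Gibbs.
\item If $r>0$, there is a $\beta_0$, dependent on $\Phi$, such that for $\beta>\beta_0$ no translation-invariant $\beta$-KMS state is regular or weak Gibbs.
\end{enumerate}
\end{theorem}

The restriction to low temperature in (b) is necessary by \cite{JPT24}.

\section{Proofs of Theorems~\ref{thm:models}--\ref{thm:generic}}\label{sec:main}

We use the Weyl operators $W_g$, $g\in\Z_q^2$, that is, the products of powers of the shift and clock matrices on $\C^q$. For $q=2$ they are the identity and the Pauli matrices, up to phases. A string is a finite tensor product of Weyl operators. Strings are orthonormal for the inner product $\tau(A^*B)$, and we write $\norm{A}_2=\tau(A^*A)^{1/2}$.

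We begin with a necessary condition for \eqref{eq:wg}. Let $Z\subseteq Z'$ and $m=q^{|Z'\setminus Z|}$. The average of the conjugates of $\omega_{Z'}$ by the $m^2$ strings on $Z'\setminus Z$ is $\omega_Z\otimes\one/m$. One term of this average is $\omega_{Z'}/m^2$, so $\omega_{Z'}\leq m\,\omega_Z\otimes\one$. The ratio of the partition functions of $Z'$ and $Z$ is at most $m\exp(\beta\norm{H_{Z'}-H_Z})$. If \eqref{eq:wg} holds for $Z$ and $Z'$, we therefore have
\begin{equation}\label{eq:comparison}
  \e^{-\beta H_{Z'}}\leq
  m^2\exp\bigl(c_Z+c_{Z'}+\beta\norm{H_{Z'}-H_Z}\bigr)\,\e^{-\beta H_Z}.
\end{equation}

Extend $\Phi\mapsto H_Z(\Phi)$ linearly to $\mV+\i\mV$ and define
\[
  u_L(\Phi)=\frac1{|\Lambda_L|}\log^+
    \bigl\lVert\e^{H_{\Lambda_L}(\Phi)}\e^{-H_{\Lambda_{L+1}}(\Phi)}\bigr\rVert_2,
  \qquad u=\limsup_{L\to\infty}u_L.
\]
Each $u_L$ is continuous and plurisubharmonic. Fix a norm $|\cdot|$ on $\mV$. Since $\norm{\e^{A+\i B}}\leq\e^{\norm A}$ for self-adjoint $A$ and $B$,
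\begin{equation}\label{eq:growth}
  0\leq u_L(\Phi+\i\Psi)\leq C|\Phi|,\qquad\Phi,\Psi\in\mV,
\end{equation}
uniformly in $L$. For $\Phi\in\mV$, unitary invariance of $\norm{\cdot}_2$ shows that $u_L(z\Phi)$ depends only on $\operatorname{Re}z$. Being subharmonic, it is a convex function of $\operatorname{Re}z$. It vanishes at zero, so $t\mapsto u(t\Phi)$ is nondecreasing on $[0,\infty)$. Applying \eqref{eq:comparison} to $\Lambda_L\subseteq\Lambda_{L+1}$ gives
\begin{equation}\label{eq:criterion}
  \text{some state is weak Gibbs for $\Phi$ at $\beta$}
  \quad\Longrightarrow\quad u(\beta\Phi/2)=0.
\end{equation}

The first lemma provides lower bounds. It applies to two types of nearest-neighbor interactions.
\begin{enumerate}[label=(\Roman*),nosep]
\item The on-site term is arbitrary, and every bond term equals $\sum_{g\neq0}J_gW_g\otimes W_g^*$. Here $J_{g_1}J_{g_2}\neq0$ for some $g_1,g_2$ with $[W_{g_1},W_{g_2}]\neq0$.
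\item We have $q=2$, the bond terms equal $J\sigma^3\otimes\sigma^3$, and the on-site term is $h\sigma^1+h'\sigma^3$, with $Jh\neq0$.
\end{enumerate}

\begin{lemma}\label{lem:tree}
Let $d\geq2$ and let the interaction be of type \textup{(I)} or \textup{(II)}. There is a $\lambda>0$ with the following property. If $L=2^{k+1}$ with $k\geq1$, and if the finite set $Z$ contains $\Lambda_L$ and the site $o=-(L+1)e_1$, then
\[
  \max_\pm\bigl\lVert\e^{\pm tH_{\Lambda_L}}\e^{\mp tH_Z}\bigr\rVert_2
  \geq\tfrac12(\lambda t)^{5^{-d}|\Lambda_L|},\qquad t\geq1/\lambda.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
After a rotation of all spins, a nonclassical model is of type (I) or (II). Set $\beta_0=2/\lambda$. For $\beta>\beta_0$, Lemma~\ref{lem:tree} shows that $u(\beta\Phi/2)$ and $u(-\beta\Phi/2)$ do not both vanish. Together with \eqref{eq:criterion}, this proves (b).

In the situation of (a), conjugation by $\sigma^1$ on the even sites and by $\sigma^2$ on the odd sites maps every $H_Z$ to $-H_Z$. Hence $u(\beta\Phi/2)=u(-\beta\Phi/2)>0$, which proves (a).

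For (c), suppose that such a state $\omega$ exists. Let $y=o-e_1$ and set
\[
  Z_1=\Lambda_L,\qquad Z_2=Z_1\cup\{o\},\qquad Z_3=Z_2\cup\{y\},\qquad E_j=\e^{-\beta H_{Z_j}}.
\]
Write $A\lesssim B$ for $A\leq\e^{o(|\Lambda_L|)}B$. By \eqref{eq:comparison}, we have $E_3\lesssim E_2\lesssim E_1$. We show that the last inequality can be reversed.

Let $S$ exchange the spins at $o$ and $y$, so that $H_{Z_3}-H_{Z_2}=J_1(2S-\one)$. The operator $U=E_3^{1/2}E_2^{-1/2}$ satisfies $\norm U\lesssim1$, and
\[
  H_{Z_3}U-UH_{Z_2}=2J_1E_3^{1/2}SE_2^{-1/2}-J_1U.
\]
The Hamiltonians have norm $O(|\Lambda_L|)$, so $\norm{E_3^{1/2}SE_2^{-1/2}}\lesssim1$. This means that $E_3\lesssim SE_2S$, and the right-hand side acts trivially at $o$.

The site $y$ has no neighbor in $Z_1$, so $H_{Z_1\cup\{y\}}=H_{Z_1}$. We apply \eqref{eq:wg} to both sides of $\omega_{Z_1\cup\{y\}}=\tr_{\{o\}}\omega_{Z_3}$. The two partition functions differ by a bounded factor, and we obtain
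\[
  E_1\lesssim\tr_{\{o\}}E_3\lesssim SE_2S.
\]
Since $S$ commutes with $E_1$, it follows that $E_1\lesssim E_2$. Thus both $E_1^{-1/2}E_2^{1/2}$ and $E_1^{1/2}E_2^{-1/2}$ have norm $\lesssim1$. This contradicts Lemma~\ref{lem:tree} with $Z=Z_2$ and $t=\beta/2$.
\end{proof}

The next lemma removes the ambiguity in the sign for almost all interactions. For a linear subspace $\mW\subseteq\mV$, define the cones
\begin{align*}
  \mE(\mW)&=\{\Phi\in\mW:u(t\Phi)=0\text{ for all }t>0\},\\
  \Gamma(\mW)&=\{\Phi\in\mW:u(t\Phi+\i\Psi)=0\text{ for all }t>0\text{ and }\Psi\in\mW\}.
\end{align*}
The first is a Borel set, because by monotonicity it suffices to consider integer $t$.

\begin{lemma}\label{lem:cone}
The cone $\Gamma(\mW)$ is convex and contains almost every point of $\mE(\mW)$, with respect to Lebesgue measure on $\mW$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Let $\mW$ be either $\mV$ or the six-dimensional space of interactions \eqref{eq:xyz}. By \eqref{eq:criterion} and monotonicity, it suffices to show that $\mE(\mW)$ is a null set. Suppose that it is not. Then the convex set $\Gamma(\mW)$ has positive measure by Lemma~\ref{lem:cone}, and hence has an interior point.

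Conjugating all spins by the same $W_g$ defines a linear action of $\Z_q^2$ on $\mW$. It preserves $u$ and therefore $\Gamma(\mW)$. The average of the orbit of an interior point is again an interior point, and it lies in the fixed subspace $\mW_0$. Since $\Gamma(\mW)\cap\mW_0\subseteq\Gamma(\mW_0)$, the cone $\Gamma(\mW_0)$ has nonempty interior in $\mW_0$.

An element of $\mW_0$ has no on-site term, and its bond terms commute with every $W_g\otimes W_g$. Now conjugate the spin at each site $x$ by $W_g^{x_1+\cdots+x_d}$. On $\mW_0$, this preserves translation invariance and acts by
\[
  b_j\longmapsto(\one\otimes W_g)\,b_j\,(\one\otimes W_g)^*.
\]
We obtain a second action of $\Z_q^2$, which preserves $\mW_0$ and $\Gamma(\mW_0)$. All its orbits have average zero, because the partial traces of $b_j$ vanish. So zero is an interior point of the cone $\Gamma(\mW_0)$, and $\Gamma(\mW_0)=\mW_0$.

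Thus $u$ vanishes on all of $\mW_0$. But $\mW_0$ contains an interaction of type (I) together with its negative, for example the one with $J_g=1$ for all $g\neq0$. This contradicts Lemma~\ref{lem:tree}.
\end{proof}

It remains to treat regularity. The last lemma shows that a many-body term of strength $\varepsilon$ bounds the relative entropy by about $4\log(1/\varepsilon)$, uniformly over stationary states. For an observable $Y$, we write $Y_t$ for its translate by $t\in\Z^d$.

\begin{lemma}\label{lem:perturbation}
Let $A$ be a self-adjoint local observable with $\tau(A)=0$. There is an integer $M=M_A$ such that, for every finite-range interaction $\Phi$, the following holds with some constant $C$ and for all sufficiently large $L$. There are a set $X\subseteq\Lambda_{ML}$ and a self-adjoint $Y\in\mA_X$ with $\norm Y\leq2$ such that
\[
  D(\tau_{\Lambda_L}\Vert\omega_{\Lambda_L})\leq4\log\frac{C|\Lambda_L|}{\varepsilon}
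\]
whenever $0<\varepsilon\leq|X|^{-2}$, $\omega(A)\geq1$, and $\omega$ is stationary for $\Phi'$. Here $\Phi'$ is obtained by adding $\varepsilon Y_t$ to $\Phi(X+t)$ for every $t\in\Z^d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal D$ be a countable set of local observables that is dense in the real space of self-adjoint $A\in\mA$ with $\tau(A)=0$. For $A\in\mathcal D$ and integers $m,L\geq1$, let $\mathcal O_{A,m,L}$ be the set of $\Phi\in\mathcal B_{r,F}$ such that
\[
  D(\tau_{\Lambda_L}\Vert\omega_{\Lambda_L})<\bigl(4rM_A^d+1/m\bigr)|\Lambda_L|
\]
for every $\omega$ that is stationary for $\Phi$ and has $\omega(A)\geq1$.

This set is open. Indeed, let $\Phi_j\to\Phi$, and let $\omega_j$ violate the condition for $\Phi_j$. A weak$^*$ limit point $\omega$ is stationary for $\Phi$, since $\delta_{\Phi_j}(B)\to\delta_\Phi(B)$ in norm for local $B$. It also violates the condition, since $\omega\mapsto D(\tau_{\Lambda_L}\Vert\omega_{\Lambda_L})$ is continuous with values in $[0,\infty]$.

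The union of these sets over $L\geq m$ is dense. To see this, let $\Phi$ have finite range and apply Lemma~\ref{lem:perturbation} with
\[
  \varepsilon^{-1}=|\Lambda_{ML}|^2\,\e^{r|\Lambda_{ML}|}F(2ML).
\]
Then $\norm{\Phi'-\Phi}_{r,F}\leq2/|\Lambda_{ML}|$, and the entropy bound is at most $4rM^d|\Lambda_L|+o(|\Lambda_L|)$. Hence $\Phi'\in\mathcal O_{A,m,L}$ for large $L$. Since finite-range interactions are dense, the claim follows.

Fix a nonzero traceless self-adjoint one-site operator $\sigma$. The formula $\ell(\Phi)=\sum_{X\ni0}\tau(\sigma_0\Phi(X))$ defines a nonzero bounded linear functional. By Baire's theorem,
\[
  \mathcal G=\{\Phi:\ell(\Phi)\neq0\}\cap\bigcap_{A\in\mathcal D}\ \bigcap_{m\geq1}\ \bigcup_{L\geq m}\mathcal O_{A,m,L}
\]
is a dense $G_\delta$ set. Fix $\Phi\in\mathcal G$. For every stationary $\omega$ and every $A\in\mathcal D$ with $\omega(A)\geq1$,
\begin{equation}\label{eq:liminf}
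  \liminf_{L\to\infty}\frac{D(\tau_{\Lambda_L}\Vert\omega_{\Lambda_L})}{|\Lambda_L|}\leq4rM_A^d.
\end{equation}

By the variational principle \cite[Theorem~6.2.40]{BR}, the right-hand side of \eqref{eq:reg} for $\nu=\tau$ is
\[
  f(\beta)=\sup_\nu\bigl[s(\nu)-\log q+\beta\bigl(e(\tau)-e(\nu)\bigr)\bigr],
\]
where $\nu$ runs over the translation-invariant states. The product state with one-site density matrix $(\one+t\sigma)/q$ has entropy density $\log q-O(t^2)$ and energy density $e(\tau)+t\ell(\Phi)+o(t)$. Hence $f(\beta)>0$ for all $\beta>0$. Since $s(\nu)\leq\log q$, we also have $f(\beta)\geq\beta f(1)$ for $\beta\geq1$.

If $\omega\neq\tau$, there is an $A\in\mathcal D$ with $\omega(A)\geq1$, and if $\omega=\tau$, the relative entropy vanishes. Thus \eqref{eq:liminf} proves (a).

For (b), choose $A\in\mathcal D$ within distance one of $2(e(\tau)\one-E_\Phi)/f(1)$. Let $\omega$ be a regular $\beta$-KMS state with $\beta\geq1$. Taking $\nu=\omega$ in \eqref{eq:reg} gives
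\[
  \beta\bigl(e(\tau)-e(\omega)\bigr)=f(\beta)+\log q-s(\omega)\geq\beta f(1),
\]
so $\omega(A)\geq1$. Taking $\nu=\tau$ and using \eqref{eq:liminf} then gives $\beta f(1)\leq4rM_A^d$. This proves (b) with $\beta_0=\max\{1,4rM_A^d/f(1)\}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:tree}}\label{sec:tree}

We construct a tree that fills a fixed fraction of $\Lambda_L$ and touches its boundary once. We then compute the first nonzero Taylor coefficient of the overlap with a string on this tree. For a vertex $y$ of a rooted tree $T$, let $T_y$ consist of $y$ and its descendants. An ordering of the vertices is increasing if every vertex precedes its children. The number of increasing orderings is
\begin{equation}\label{eq:hook}
  |T|!\Big/\prod_{y\in T}|T_y|,
\end{equation}
see \cite[Section~5.1.4, Exercise~20]{Knuth}.

\paragraph*{1. Construction of the tree.}
Let $S=\{0,\ldots,2^k-1\}^d$. For $0<i<2^k$, let $v(i)$ be the exponent of the largest power of two dividing $i$, and set $v(0)=k$. We make $S$ into a tree with root $0$. The parent of $x\neq0$ is $x-e_j$, where $j=j(x)$ is the first index that minimizes $v(x_j)$.

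Call $\rho(x)=\max_jv(x_j)$ the level of $x$. Since $d\geq2$, the step to the parent leaves a maximizing coordinate unchanged, so the level does not decrease. On the path from a descendant of $x$ to $x$, each step therefore lowers a coordinate that is not divisible by $2^{\rho(x)+1}$. Such a path stays in one dyadic cube of side $2^{\rho(x)+1}$, and hence $|S_x|\leq2^{d(\rho(x)+1)}$. The fraction of sites of level at least $i$ is at most $d2^{-i}$, so $\sum_x\rho(x)\leq d|S|$. This gives
\[
  \prod_{x\in S}|S_x|\leq2^{d(d+1)|S|}.
\]

We now dilate by two and subdivide the edges. Set $\iota(x)=2x-(L-1)e_1$ and $j(0)=1$, and let
\[
  T=\{\iota(x):x\in S\}\cup\{\iota(x)-e_{j(x)}:x\in S\}\subseteq\Lambda_L.
\]
By parity, neither of these two sets contains a pair of neighbors. A site of the second set has exactly two neighbors in $\iota(\Z^d)$. Thus the lattice bonds with both ends in $T$ form a tree, namely the subdivision of $S$ with the additional vertex $o'=-Le_1$. We take $o'$ as its root. The only bond from $T$ to the complement of $\Lambda_L$ is $\langle o,o'\rangle$.

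Each of the two sites associated with $x\in S$ has a subtree of size at most $2|S_x|$. With $n=|T|$ and $K=2^{d^2+d+1}$, we obtain
\begin{equation}\label{eq:tree}
  n=2^{dk+1}\geq5^{-d}|\Lambda_L|,\qquad\prod_{y\in T}|T_y|\leq K^n.
\end{equation}
We denote the parent of $y\in T$ by $y^-$, with the convention $(o')^-=o$.

\paragraph*{2. Expansion into strings.}
Let $U(z)=\e^{zH_{\Lambda_L}}\e^{-zH_Z}$. Then $U^{(m)}(0)=\mathcal L^m(\one)$, where
\[
  \mathcal L(B)=[H_{\Lambda_L},B]-B(H_Z-H_{\Lambda_L}).
\]
We expand both Hamiltonians into strings. Then $\mathcal L^m(\one)$ becomes a sum over sequences of $m$ steps, and each sequence contributes a multiple of one string. We follow the part of its support that lies in $\Lambda_L$. A nonzero step adds at most one site to this part. It can do so only through a commutator with a bond whose other end is already in the support, or through multiplication by a bond that leaves $\Lambda_L$.

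Consider a nonzero sequence whose final support in $\Lambda_L$ is $T$. At least $n$ of its steps add a site. If there are exactly $n$ such steps, then no site is ever removed and no site outside $T$ is added. By Part~1, the sites of $T$ are then added in an increasing order, each site $y$ through the bond $\langle y^-,y\rangle$.

\paragraph*{3. Interactions of type (I).}
For $y\in T$, let $g(y)=g_1$ if the distance from $y$ to the root is even, and $g(y)=g_2$ otherwise. Set
\[
  M_y=(W_{g(y)})_y\,(W_{g(y)}^*)_{y^-},\qquad P=\prod_{y\in T}M_y,
\]
with the factors in an increasing order. Two operators $M_y$ commute unless they belong to a parent and its child. In that case they commute up to a factor $\zeta^{\pm1}$, where $W_{g_1}W_{g_2}=\zeta W_{g_2}W_{g_1}$ and $\zeta\neq1$. Hence $P$ does not depend on the increasing order.

The factor of $P$ at $y\in T$ is $W_{g(y)}$ times a power of the other of the two operators $W_{g_1},W_{g_2}$. It does not commute with that other operator, so it is not a scalar. Thus the support of $P$ in $\Lambda_L$ is $T$.

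Take $m=n$. By Part~2, a sequence that contributes a multiple of $P$ uses each bond $\langle y^-,y\rangle$ exactly once. The factor of $P$ at $y$ determines the string used on this bond, once the strings on the bonds to the children of $y$ are known. By induction from the leaves, that string is $M_y$. Its coefficient has modulus $|J_{g(y)}|$, since self-adjointness gives $|J_{-g}|=|J_g|$.

Conversely, every increasing ordering contributes. For $y\neq o'$, the operator $M_y$ commutes with all earlier factors except $M_{y^-}$. The commutator with $M_y$ therefore acts as right multiplication by $(\zeta^{\pm1}-1)M_y$, with a sign that depends only on $y$. So all increasing orderings contribute the same multiple of $P$. By \eqref{eq:hook} and \eqref{eq:tree},
\begin{equation}\label{eq:coefficient}
  \frac{|\tau(P^*U^{(m)}(0))|}{m!}\geq\frac{\lambda^m}2
\end{equation}
with $\lambda=|\zeta-1|\min\{|J_{g_1}|,|J_{g_2}|\}/K$.

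\paragraph*{4. Interactions of type (II).}
Set $M_y=\sigma^3_y\sigma^3_{y^-}$ and $M_y'=\sigma^1_y$. We arrange these $2n$ operators in a rooted tree. The parent of $M'_y$ is $M_y$, and for $y\neq o'$ the parent of $M_y$ is $M'_{y^-}$. Two of the operators anticommute if they are parent and child, and commute otherwise. Let $P$ be their product in any increasing order. At each site of $T$, its factor is proportional to $\sigma^1$ or $\sigma^2$.

Take $m=2n$. A sequence that contributes a multiple of $P$ must contain a commutator with $h\sigma^1_y$ for every $y\in T$, since all other terms act at $y$ by $\one$ or $\sigma^3$. These $n$ steps add no site. By Part~2, the other $n$ steps use the operators $M_y$ in an increasing order. The commutator with $M'_y$ vanishes unless $M_y$ has been used, and the commutator with $M_y$ vanishes unless $M'_{y^-}$ has been used.

The contributing sequences are thus the increasing orderings of the new tree. As in Part~3, they all contribute the same multiple of $P$, which has modulus $2^{2n-1}|Jh|^n$. The product of the subtree sizes is at most $\prod_y(2|T_y|)^2\leq(2K)^{2n}$. This proves \eqref{eq:coefficient} with $\lambda=|Jh|^{1/2}/K$.

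\paragraph*{5. Conclusion.}
The function $\log\norm{U(z)}_2$ is subharmonic and depends only on $\operatorname{Re}z$, so it is convex in $\operatorname{Re}z$. Cauchy's estimate and \eqref{eq:coefficient} give
\[
  \tfrac12(\lambda t)^m\leq\max_{|z|=t}\norm{U(z)}_2=\max_\pm\norm{U(\pm t)}_2.
\]
Since $m\geq n\geq5^{-d}|\Lambda_L|$, the lemma follows.

\section{Proof of Lemma~\ref{lem:cone}}\label{sec:cone}

We apply harmonic measure estimates to the functions $u_L$. By \eqref{eq:growth}, they are bounded on the domains below, uniformly in $L$. Fatou's lemma therefore allows us to move $\limsup_L$ inside all integrals.

\paragraph*{1. Convexity.}
Let $\Phi_0,\Phi_1\in\Gamma(\mW)$, $t>0$, and $\Psi\in\mW$. On the strip $0\leq\operatorname{Re}z\leq1$, the functions
\[
  z\longmapsto u_L\bigl(t(1-z)\Phi_0+tz\Phi_1+\i\Psi\bigr)
\]
are subharmonic and uniformly bounded. Hence they are bounded by the Poisson integrals of their boundary values. On the two boundary lines, the argument of $u_L$ lies in $t\Phi_0+\i\mW$ and $t\Phi_1+\i\mW$, so the boundary values tend to zero pointwise. The functions thus tend to zero for $0<z<1$, and $\Gamma(\mW)$ is convex.

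\paragraph*{2. A half-disc estimate.}
Let $v\geq0$ be continuous and subharmonic on $\C$. For $|w|\leq\frac12$ and $\operatorname{Im}w>0$,
\begin{equation}\label{eq:halfdisc}
  v(w)\leq\int_{-1}^1p_w(x)v(x)\,\D x+C|w|\int_0^\pi v(\e^{\i\theta})\,\D\theta,
  \qquad p_w(x)=\frac{\operatorname{Im}w}{\pi|x-w|^2}.
\end{equation}
Indeed, $v(w)$ is at most the integral of $v$ against the harmonic measure of the upper half-disc. On the diameter, this measure is dominated by that of the half-plane. On the arc, its density is the difference of the Poisson kernels of the disc at $w$ and at $\bar w$, which is at most $C|w|$.

\paragraph*{3. Sublinear growth at a density point.}
Almost every point of $\mE(\mW)$ is a Lebesgue density point of this set. Fix such a point $\Phi\in\mE(\mW)$ and a nonzero $\Psi\in\mW$. We claim that
\begin{equation}\label{eq:sublinear}
  \lim_{R\to\infty}R^{-1}u(R\e^{\i\theta}\Phi+\i\Psi)=0,\qquad|\theta|<\pi/2.
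\end{equation}
Choose a basis $\Psi_1,\ldots,\Psi_N$ of $\mW$ whose sum is $\Psi$. For $z=R\e^{\i\theta}$ with $R\geq2$, consider
\[
  v_L(w_1,\ldots,w_N)=R^{-1}u_L\Bigl(z\Bigl(\Phi+\sum_jw_j\Psi_j\Bigr)\Bigr).
\]
On the closed unit polydisc, this function is bounded uniformly in $L$ and $z$. The number $w=\i/z$ has positive imaginary part and modulus $1/R$. Applying \eqref{eq:halfdisc} in each variable in turn gives
\[
  R^{-1}u_L(z\Phi+\i\Psi)=v_L(w,\ldots,w)
  \leq\int_{[-1,1]^N}v_L(x)\prod_jp_w(x_j)\,\D x+\frac CR.
\]
If $\Phi+\sum_jx_j\Psi_j\in\mE(\mW)$, then $v_L(x)\to0$ as $L\to\infty$. Here we use that, for real $x$, the value of $u_L$ is unchanged when $z$ is replaced by $\operatorname{Re}z>0$. Letting $L\to\infty$ and rescaling $x$, we find
\[
  R^{-1}u(z\Phi+\i\Psi)\leq C\int_{\R^N}\chi_R(x)\prod_jp_{Rw}(x_j)\,\D x+\frac CR,
\]
where $\chi_R(x)=1$ if $\Phi+R^{-1}\sum_jx_j\Psi_j\notin\mE(\mW)$, and $\chi_R(x)=0$ otherwise. Since $Rw=\i\e^{-\i\theta}$, the kernel is a probability density that does not depend on $R$. Since $\Phi$ is a density point, $\chi_R\to0$ in measure on bounded sets. This proves \eqref{eq:sublinear}.

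\paragraph*{4. Conclusion.}
Apply \eqref{eq:halfdisc} to $v(w)=u_L(-\i Rw\Phi+\i\Psi)$. By \eqref{eq:growth}, this function vanishes on the real axis. Evaluating at $w=\i t/R$ with $R\geq2t$ and letting $L\to\infty$ gives
\[
  u(t\Phi+\i\Psi)\leq Ct\int_{-\pi/2}^{\pi/2}R^{-1}u(R\e^{\i\theta}\Phi+\i\Psi)\,\D\theta.
\]
The integrand is bounded by \eqref{eq:growth} and tends to zero as $R\to\infty$ by \eqref{eq:sublinear}. Hence $u(t\Phi+\i\Psi)=0$. For $\Psi=0$, this holds by the definition of $\mE(\mW)$. Thus $\Phi\in\Gamma(\mW)$.

\section{Proof of Lemma~\ref{lem:perturbation}}\label{sec:perturbation}

The condition $\omega(A)\geq1$ gives substantial weight to a subspace of exponentially small relative dimension. The perturbation maps this subspace to vectors that are maximally mixed on two distant cubes. A marker distinguishes the perturbation from its own translates.

We may assume $\norm A\geq1$, since otherwise no state has $\omega(A)\geq1$. Let $A\in\mA_{\Lambda_k}$ and $n=|\Lambda_L|$. We will choose integers $K\geq4$ and $K'\geq2K$ that depend only on $A$, $d$, and $q$. Set
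\[
  \Lambda'=\Lambda_L+10K'Le_1,\qquad X=\Lambda_{3K'L}\cup\Lambda',\qquad M=11K'.
\]
Throughout, $\omega$ is a translation-invariant state with $\omega(A)\geq1$. The operator $Y$ will not depend on $\omega$.

\paragraph*{1. The marker.}
Consider the configuration on the cube $\Lambda_{KL}+3KLe_1$ that has $|1\rangle$ at the center and $|0\rangle$ at all other sites. Let $\Pi$ be the projection onto it. Then $\Pi_s\Pi_t=0$ for $0<|s-t|_\infty\leq KL$, and translation invariance gives $\omega(\Pi)\leq(KL)^{-d}$. The operator
\[
  \Pi'=\sum_{t\in\Lambda_{2L}}\Pi_t
\]
is therefore a projection with $\omega(\Pi')\leq(5/K)^d$. Fix $K$ so that this is at most $1/(4\norm A)$.

\paragraph*{2. The perturbation.}
The cube $R=\Lambda_{K'L}-2K'Le_1$, the cube $\Lambda_L$, and the support of $\Pi'$ are disjoint subsets of $\Lambda_{3K'L}$. For large $L$, the cube $R$ contains $N\geq(K'L/(2k+1))^d$ disjoint translates of $\Lambda_k$. Let $\bar A$ be the average of the corresponding translates of $A$, and let $G$ be its spectral projection for $[\frac12,\infty)$. We have
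\[
  \omega(G)\geq\frac1{2\norm A},\qquad\tau(G)\leq\exp\Bigl(-\frac N{8\norm A^2}\Bigr).
\]
The first bound follows from $1\leq\omega(\bar A)\leq\frac12+\norm A\,\omega(G)$. The second is Hoeffding's inequality for independent centered random variables bounded by $\norm A$. The projection $G'=G(\one-\Pi')$ thus satisfies $\omega(G')\geq1/(4\norm A)$.

Let $\Theta$ be the projection onto a maximally entangled vector between $\Lambda_L\cup\Lambda'$ and $2n$ sites of $R$. Then $\tau(\Pi\Theta)=q^{-|\Lambda_{KL}|-4n}$. Fix $K'$ so large that $\tau(G')\leq\tau(\Pi\Theta)$ for all large $L$. There is then a partial isometry $V\in\mA_X$ with
\[
  V^*V=G',\qquad VV^*\leq\Pi\Theta.
\]
We set $Y=V+V^*$. Maximal entanglement gives
\begin{equation}\label{eq:mixed}
  V^*BV=\tau(B)G',\qquad B\in\mA_{\Lambda_L\cup\Lambda'}.
\end{equation}
Let $t\in\Lambda_{2L}$. The range of $V_t$ lies in that of $\Pi_t$, so $\Pi V_t$ equals $V$ for $t=0$ and vanishes otherwise. The range of $V_t^*$ is that of $G'_t\leq\one-\Pi$, so $\Pi V_t^*=0$. Hence
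\begin{equation}\label{eq:marker}
  \Pi\,\widetilde Y=\varepsilon V,\qquad\text{where }\widetilde Y=\varepsilon\sum_{t\in\Lambda_{2L}}Y_t.
\end{equation}
Since $\varepsilon\leq|X|^{-2}$, we also have $\norm{\widetilde Y}\leq2$.

\paragraph*{3. Two copies of a projection.}
Assume now that $\omega$ is stationary for $\Phi'$. Write $\delta=\delta_{\Phi'}$ and $\norm B_\omega=\omega(B^*B)^{1/2}$. Let $Q\in\mA_{\Lambda_L}$ be any projection, and let $Q'$ be its translate to $\Lambda'$.

The perturbation changes $\kappa=\sum_{Z\ni0}|Z|\,\norm{\Phi'(Z)}$ by at most two, so $\kappa$ is bounded uniformly in $L$ and $\varepsilon$. An observable $B$ supported on $j$ sites satisfies $\norm{\delta(B)}\leq2\kappa j\norm B$. Applying this to $Q$ and to each term of $\delta(Q)$ gives
\[
  \norm{\delta(Q)}\leq2\kappa n,\qquad\norm{\delta^2(Q)}\leq8\kappa^2n^2.
\]
Stationarity, applied to the local observable $\delta(Q)Q$, yields
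\begin{equation}\label{eq:stationary}
  \norm{\delta(Q)}_\omega^2=-\omega\bigl(\delta^2(Q)Q\bigr)\leq8\kappa^2n^2\,\omega(Q)^{1/2}.
\end{equation}

Only those terms of $\Phi'$ that meet both $\Lambda_L$ and $\Lambda'$ contribute to $[\delta(Q),Q']$. For large $L$, no term of $\Phi$ does so. Suppose that $X+t$ meets both cubes. Their distance exceeds the diameter of each of the two components of $X$. So it is the right-hand component $\Lambda'+t$ that meets $\Lambda'$, and $t\in\Lambda_{2L}$. Therefore
\[
  -\i[\delta(Q),Q']=[[\widetilde Y,Q],Q']
  =\widetilde YQQ'-Q\widetilde YQ'-Q'\widetilde YQ+QQ'\widetilde Y.
\]
We solve for the last term and use $\omega(Q')=\omega(Q)$ and \eqref{eq:stationary}. This gives
\[
  \norm{QQ'\widetilde Y}_\omega
  \leq\norm{\delta(Q)}_\omega+\bigl(\norm{\delta(Q)}+6\bigr)\omega(Q)^{1/2}
  \leq Cn\,\omega(Q)^{1/4}.
\]
On the other hand, $\Pi$ commutes with $Q$ and $Q'$. By \eqref{eq:marker} and \eqref{eq:mixed},
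\[
  \norm{QQ'\widetilde Y}_\omega\geq\norm{\Pi QQ'\widetilde Y}_\omega
  =\varepsilon\norm{QQ'V}_\omega=\varepsilon\,\tau(Q)\,\omega(G')^{1/2}.
\]
Combining the two estimates, we obtain for every projection $Q\in\mA_{\Lambda_L}$
\begin{equation}\label{eq:projection}
  \omega(Q)\geq\Bigl(\frac{\varepsilon\,\tau(Q)}{Cn}\Bigr)^4,
\end{equation}
with a constant $C$ that depends only on $\Phi$ and $A$.

\paragraph*{4. The entropy bound.}
Let $m=q^n$, and let $\lambda_1\leq\cdots\leq\lambda_m$ be the eigenvalues of $\omega_{\Lambda_L}$. Apply \eqref{eq:projection} to the projection onto the first $j$ eigenvectors. Its expectation is at most $j\lambda_j$, so
\[
  m\lambda_j\geq\Bigl(\frac\varepsilon{Cn}\Bigr)^4\Bigl(\frac jm\Bigr)^3.
\]
Using $m^m/m!\leq\e^m$, we conclude that
\[
  D(\tau_{\Lambda_L}\Vert\omega_{\Lambda_L})=-\frac1m\sum_{j=1}^m\log(m\lambda_j)
  \leq4\log\frac{Cn}\varepsilon+3.
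\]
Enlarging $C$ proves the lemma.

\end{document}
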